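\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Effective bounds for the discriminant of a Shimura curve
with a point over an imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
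\maketitle

\begin{abstract}
Let $k$ be an imaginary quadratic field of class number $>1$ and discriminant
$-\Delta_k$. By work of Jordan and Arai, only finitely many Shimura curves $M^B$
have a $k$-rational point. We prove that the discriminant of any such $B$ is at most
$C(\varepsilon)\Delta_k^{1/4+\varepsilon}$, where $C(\varepsilon)$ is effectively
computable and independent of $k$. When $M^B$ has no elliptic points, we obtain a bound
by a power of $\log\Delta_k$, and we extend that bound to non-CM points over all number fields.

The proofs combine canonical isogeny characters with the recently established
zero-free half-plane for Hecke $L$-functions.
\end{abstract}

\noindent
{\bf keywords:} Shimura curves, quadratic points, isogeny characters, effective bounds

\section{Introduction}

Rational points on modular curves become scarce as the level grows.
Mazur \cite{Ma} showed that $X_0(p)$ has no non-cuspidal $\Q$-rational points for primes
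$p>163$. Momose \cite{Mo} proved the analogue, for large $p$, over each quadratic field
other than the imaginary ones of class number one.
We consider the quaternionic version of this problem. Let
\begin{itemize}
\item $B$: an indefinite quaternion division algebra over $\Q$, of discriminant $d(B)$,
\item $\cO$: a maximal order of $B$,
\item $M^B$: the Shimura curve over $\Q$ classifying abelian surfaces $A$ with an action
$i$ of $\cO$,
\item $\Delta_k$: the absolute value of the discriminant of a number field $k$.
\end{itemize}
Since $M^B$ has no real points \cite{Sh}, the first fields to consider are the imaginary
quadratic ones. Those of class number one carry CM points of infinitely many $M^B$.
If the class number $h_k$ is $>1$, then $M^B(k)\ne\emptyset$ for only finitely many $B$.
This is due to Jordan \cite[Theorem 6.6]{J} for the algebras split by $k$, and to Arai
\cite{A} in general. Further criteria for $M^B(k)=\emptyset$ are given in \cite{A2}, \cite{RdV}.

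Arai places the prime divisors of $d(B)$ in a finite set whose members are effectively
bounded, with one possible exception. The exception reflects a possible Siegel zero, and
such zeros are now excluded by \cite{O}. The size of the bound is a separate matter.
The set is defined through the divisors of integers which may be as large as
$(\N\mfq)^{12h}$, where $\mfq$ is an auxiliary prime and $h$ is the order of its ideal class.
Our main result replaces this exponential dependence by a small power of $\Delta_k$,
and it bounds $d(B)$ itself.

\begin{thm}
\label{main}
For every $\varepsilon>0$ there is an effectively computable constant $C(\varepsilon)$
with the following property. If $k$ is an imaginary quadratic field with $h_k>1$ and
$M^B(k)\ne\emptyset$, then
$$d(B)\leq C(\varepsilon)\,\Delta_k^{1/4+\varepsilon}.$$
\end{thm}

Much more is true if $M^B$ has no elliptic points, that is, if neither $\Q(\sqrt{-1})$ nor
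$\Q(\sqrt{-3})$ splits $B$. This means that $d(B)$ has a prime divisor $\equiv1\bmod4$ and a
prime divisor $\equiv1\bmod3$, so it holds for a set of discriminants of relative density one.

\begin{thm}
\label{main2}
There are effectively computable constants $C_n,A_n$, depending only on $n$, with the
following property. Suppose that $M^B$ has no elliptic points, and let $k$ be a number field
of degree $n$. Then
$$d(B)\leq C_n(\log\Delta_k)^{A_n}$$
in each of the following cases.
\begin{enumerate}[\upshape (1)]
\item $M^B(k)$ contains a non-CM point.
\item $k$ is imaginary quadratic, $h_k>1$ and $M^B(k)\neq\emptyset$.
\end{enumerate}
\end{thm}

One expects that $d(B)$ is bounded by an absolute constant in the situation of
Theorem \ref{main}. We do not prove this. Both theorems rely on the zero-free half-plane
proved in the preprint \cite{L}, which we recall in \S\ref{primes}.

Isogeny characters are treated in \S\ref{isog}. Theorem \ref{main} is proved in
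\S\S\ref{setup}--\ref{nonlinear}, and Theorem \ref{main2} in \S\ref{noell}.
Here is the idea behind Theorem \ref{main}. Put $D=d(B)$. The Weil bound restricts the trace
of Frobenius modulo $D$ at all primes of norm up to nearly $D^2$. Once $D^2$ is well above
$\sqrt{\Delta_k}$, many of these primes lie in a common ideal class. On an ideal class, the
isogeny character is given by an algebraic function on a lattice.
If this function is linear, the Weil bound spreads from primes to products of primes, and this
is incompatible with the independence of their Frobenius fields.
If it is not linear, the lattices would be concentrated on few residue classes, and this is
incompatible with an estimate of Linnik's type.
The exponent $1/4$ is the limit of this approach, since two degree one primes of different
norms in the same class satisfy $\N\mfq\,\N\mfq'\geq\Delta_k/4$.

For Theorem \ref{main2} we compose an isogeny character with the transfer map, a device used
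in \cite{A}. We then find a small auxiliary prime by the method of Faltings and Serre
(cf.\ \cite{F}, \cite{Se}).

\subsection*{Notation}
\begin{itemize}
\item $\cO_K$, $Cl_K$, $\G_K$: the ring of integers, class group and absolute Galois group
of a number field $K$,
\item $\N$: the absolute norm,
\item $\zeta_f$: a primitive $f$-th root of unity,
\item $\cO_\ell:=\cO\otimes\Z_\ell$ and $B_\ell:=B\otimes\Q_\ell$,
\item $D:=d(B)$,
\item $\omega$: the number of prime divisors of $D$.
\end{itemize}
All implied constants are effectively computable.

\section{Distribution of primes}
\label{primes}

The following theorem was proved by OpenAI \cite{O} for $\Q$ and $\Q(\sqrt{-3})$.
Cureton and Thorner extended it to all number fields with $31/32$ in place of $7/8$
(see the introduction of \cite{L}). We quote it from Liu.

\begin{thm}[{\cite[Main theorem]{L}}]
\label{QRH}
The $L$-function of a finite order Hecke character of a number field has no zeros with
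$\mathrm{Re}\,s>7/8$.
\end{thm}

We use it only through the next lemma.

\begin{lem}
\label{PNT}
Let $K$ be a number field of degree $n$, let $G$ be a ray class group of $K$ of modulus $\mfm$,
and let $X\geq2$. Put $E=X^{7/8}\log^2(X\Delta_K\N\mfm)$. Let $\mfq$ run through the degree
one primes of $K$ with $\mfq\nmid\mfm$ and $\N\mfq\leq X$.
\begin{enumerate}[\upshape (1)]
\item For a character $\chi$ of $G$, the sum $\sum\chi(\mfq)\log\N\mfq$ is $X+O_n(E)$ if
$\chi$ is trivial, and $O_n(E)$ otherwise.
\item For a coset $C$ of a subgroup of index $I$ in $G$, we have
$\sum_{\mfq\in C}\log\N\mfq=X/I+O_n(E)$.
\item If $K/\Q$ is Galois and unramified at the primes not dividing $N\geq2$, then every
element of its Galois group is a Frobenius element at some prime $q\nmid N$ with
$q\ll_n(\log N)^{17}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), insert Theorem \ref{QRH} in the explicit formula truncated at height $X$, exactly as
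one does under GRH (see \cite{LO}). Part (2) follows by orthogonality. For (3), note that
$\log\Delta_K\ll_n\log N$, and apply (2) to the fixed field of the given element, over which
$K$ is cyclic.
\end{proof}

\section{Isogeny characters}
\label{isog}

Let $k$ be a number field, and let $x\in M^B(k)$ be represented by $(A,i)$ over
$\overline\Q$. Assume $\mathrm{Aut}(A,i)=\{\pm1\}$. This holds if $x$ is not CM. It also holds
if $k$ is imaginary quadratic with $h_k>1$ (see the proof of \cite[Lemma 3.1]{A}).

We work over the field of moduli, as in \cite{RdV}. For $\sigma\in\G_k$, compose $\sigma$ with
an isomorphism $(A,i)^\sigma\to(A,i)$. This gives an $\cO$-linear automorphism of every Tate
module $T_\ell A$, and hence an element
$$R(\sigma)=(R_\ell(\sigma))_\ell\in\prod_\ell\cO_\ell^\times .$$
It is well defined up to a sign common to all $\ell$, and $R$ is a homomorphism modulo this
sign. We need the following standard facts (see \cite[\S\S3--5]{J}, \cite{RdV}).
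Here $\mfq$ is a prime of $k$ of residue characteristic $q$.
\begin{enumerate}[\upshape (R1)]
\item The reduced norm of $R_\ell$ is the $\ell$-adic cyclotomic character.
\item If $\sigma$ is a Frobenius element at $\mfq$, then the $R_\ell(\sigma)$ with $\ell\ne q$
have a common reduced trace $a\in\Z$, and $a^2\leq4\N\mfq$.
\item If $\sigma$ lies in an inertia group at $\mfq$, then the $R_\ell(\sigma)$ with
$\ell\neq q$ have a common order, which is $1,2,3,4$ or $6$. If this order is divisible by
$f\in\{3,4\}$, then no prime divisor $\ell\ne q$ of $D$ splits in $\Q(\zeta_f)$.
\end{enumerate}
Indeed, $A$ has potentially good reduction. In (R2) and (R3), the action of $\sigma$ comes from
an $\cO$-linear endomorphism of the reduction, and these endomorphisms lie in an imaginary
quadratic field or a definite quaternion algebra over $\Q$. The last assertion of (R3) holds
because $B_\ell$ is a division algebra.

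For $p\mid D$, let
\begin{itemize}
\item $\mfP$: the maximal ideal of $\cO_p$, so that $\cO_p/\mfP\cong\F_{p^2}$,
\item $\varrho_p$: the reduction of $R_p$ modulo $\mfP$ (Jordan's canonical isogeny character),
\item $\psi_p:=\varrho_p^{12}:\G_k\to\F_{p^2}^\times$.
\end{itemize}
The reduced trace and norm of $R_p$ reduce to the trace and norm of $\varrho_p$.
By (R3), $\psi_p$ is unramified outside $p$, and we view it as a character of the fractional
ideals prime to $p$. Part (1) below is a coarse form of Jordan's classification \cite[\S4]{J}.

\begin{prop}
\label{types}
Suppose that $k$ is imaginary quadratic.
\begin{enumerate}[\upshape (1)]
\item For each prime $p>7$ dividing $D$, there are a ring homomorphism
$\iota_p:\cO_k\to\F_{p^2}$ and an integer $0\leq b_p\leq6$ such that
$$\psi_p(\beta\cO_k)=\iota_p(\beta)^{12-b_p}\iota_p(\overline\beta)^{b_p}$$
for all $\beta\in k^\times$ prime to $p$. Here $b_p=0$ if $p$ ramifies in $k$, and $b_p=6$ if
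$p$ splits.
\item We have $b_p\neq0$ for at most two of these primes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\chi=\varrho_p^{p+1}$ be the mod $p$ cyclotomic character. Suppose first that $p$ is
not inert. By class field theory, $\varrho_p^2$ has order dividing $p-1$ on the inertia groups
above $p$. So $\varrho_p^4=\chi^2$ there, and $\psi_p\chi^{-6}$ is unramified everywhere.
Thus $\psi_p(\beta\cO_k)=(\beta\overline\beta)^6$. This proves the assertion for such $p$,
because $\iota_p(\beta)=\iota_p(\overline\beta)$ when $p$ ramifies.

Now let $p$ be inert or split, and let $K$ be the maximal unramified extension of $\Q_p$.
As $K$ splits $B$, the pair $(A,i)$ has a model over $K$ \cite[Theorem 1.1]{J}. This fixes the
sign of $R$ on $\G_K$. By (R3), $\G_K$ acts on $T_\ell A$ ($\ell\ne p$) through a tame cyclic
group of order $e\in\{1,2,3,4,6\}$. So $A$ has good reduction over the extension $K'/K$ of
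degree $e$.

Let $\theta,\theta'$ be fundamental characters of level two of $K,K'$, with $\theta=\theta'^e$
on $\G_{K'}$. Since $\varrho_p^{p+1}=\chi=\theta^{p+1}$, we can write
$\varrho_p=\theta^{1+c(p-1)}$ on $\G_K$. By Raynaud's theorem \cite[Th\'eor\`eme 3.4.3]{Ra}, we
have $\varrho_p=\theta'^{u+vp}$ on $\G_{K'}$ with $0\leq u,v\leq e$. Hence
$$e+ec(p-1)\equiv u+v+v(p-1)\bmod(p^2-1).$$
Since $p-1>6$, this gives $u+v=e$ and $ec\equiv v\bmod(p+1)$.
Put $b=12v/e$. Then $\psi_p=\theta^{12-b+bp}$ on $\G_K$. If $p$ is inert, class field theory
gives the asserted formula with $b_p=\min(b,12-b)$ and a suitable $\iota_p$. If $p$ splits,
comparison with $\psi_p=\chi^6$ gives $b=6$.

(2) Suppose $b_p\ne0$. Then $p$ is unramified and $0<v<e$. As $ec\equiv v\bmod(p+1)$, we get
$e\nmid p+1$. So there is $f\in\{3,4\}$ with $f\mid e$ and $p\equiv1\bmod f$. By (R3), $p$ is the
only prime divisor of $D$ which splits in $\Q(\zeta_f)$. Thus $f$ determines $p$.
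\end{proof}

\section{Reduction to two cases}
\label{setup}

Until the end of \S\ref{nonlinear}, $k$ is imaginary quadratic with $h_k>1$, we write
$\Delta=\Delta_k$, and $x\in M^B(k)$ is fixed. Fix $0<\delta<1/100$.
To prove Theorem \ref{main}, it suffices to derive a contradiction when
\begin{equation}
\label{hyp}
\sqrt\Delta\leq D^{2-10\delta}
\end{equation}
and $D$ exceeds an effective bound depending on $\delta$. So we assume (\ref{hyp}) and take $D$
large. Implied constants may depend on $\delta$. We write $u\lesssim v$ if
$u\ll_\eta D^\eta v$ for every $\eta>0$. For example, $12^\omega\lesssim1$, and the number of
integral ideals of $k$ of a given norm $\leq D^{O(1)}$ is $\lesssim1$. Let
\begin{itemize}
\item $D_1$: the product of the primes $p\mid D$ with $p>7$ and $b_p=0$,
\item $P$: the product of the primes $p\mid D$ with $p>D^{\delta/10}$ and $b_p\neq0$,
\item $\F:=\prod_{p\mid D_1}\F_{p^2}$, with its trace $\Tr:\F\to\Z/D_1\Z$,
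\item $\iota:=(\iota_p)_{p\mid D_1}$ and $\psi:=(\psi_p)_{p\mid D_1}$, so that
$\psi(\beta\cO_k)=\iota(\beta)^{12}$,
\item $Y:=D^{2-2\delta}$, \ $U:=Y/\sqrt\Delta$, \ $T:=12^\omega(\log D)^3$,
\item $\cS(X)$: the set of primes $\mfq\nmid 6D\Delta$ of $k$ whose norm $q$ is a prime number
$\leq X$.
\end{itemize}
By Proposition \ref{types}(2), $P$ has at most two prime factors, and we have
\begin{equation}
\label{sizes}
D_1P\geq D^{1-\delta/4},\qquad U\geq D^{8\delta},\qquad T\lesssim1.
\end{equation}
The elementary bound $h_k\ll\sqrt\Delta\log D$ gives
\begin{equation}
\label{poor}
12^\omega h_k\cdot U/T\ll Y/(\log D)^2.
\end{equation}

For $\mfq\in\cS(Y)$, fix a Frobenius element and a sign for its image under $R$. We obtain an
integer $a_\mfq$ and elements $\xi_{\mfq,p}\in\F_{p^2}^\times$ for $p\mid D$ such that
$$|a_\mfq|\leq2\sqrt q,\qquad \xi_{\mfq,p}+\xi_{\mfq,p}^p=a_\mfq,\qquad
\xi_{\mfq,p}^{p+1}=q,\qquad \xi_{\mfq,p}^{12}=\psi_p(\mfq).$$
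Put $\xi_\mfq=(\xi_{\mfq,p})_{p\mid D_1}\in\F^\times$, and let $\pi_\mfq$ be a complex root of
$t^2-a_\mfq t+q$. This separable polynomial is the reduced characteristic polynomial of an
element of $B_p$. Hence
\begin{equation}
\label{nonsplit}
\text{no prime $p\mid D$ splits in the imaginary quadratic field $\Q(\pi_\mfq)$.}
\end{equation}
If $a_\mfq\ne0$, then $\pi_\mfq^{12}+\overline\pi_\mfq^{12}\equiv a_\mfq^{12}\not\equiv0\bmod q$,
and so $\Q(\pi_\mfq^{12})=\Q(\pi_\mfq)$.

Let $\mfa$ be a fractional ideal prime to $D$. The maps $\iota_p$ extend to the lattice
$\mfa^{-1}$. This lattice carries the integral quadratic form
$Q_\mfa(\beta)=\N\beta\,\N\mfa$, of discriminant $-\Delta$. Put
$$\cE_\mfa(X):=\{\beta\in\mfa^{-1}\mid Q_\mfa(\beta)\leq X\}.$$
Note that $\beta$ is a primitive vector if $\beta\mfa\in\cS(Y)$.

\begin{lem}
\label{lattice}
We have $\#\cE_\mfa(X)\gg X/\sqrt\Delta$. If $\cE_\mfa(X)$ contains two independent vectors,
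then $\#\cE_\mfa(X)\ll X/\sqrt\Delta$. A sublattice of index $I$ in $\mfa^{-1}$ contains
$O(U/I+1)$ primitive vectors of $\cE_\mfa(Y)$.
\end{lem}

\begin{proof}
A centred ellipse of area $S$ contains $\gg S$ points of a lattice of covolume one. It contains
$O(S)$ such points unless they are all on a line, and a line through $0$ contains at most two
primitive vectors.
\end{proof}

We show that both $P=1$ and $P>1$ are impossible.

\section{The case where $P=1$}
\label{linear}

\begin{prop}
\label{P=1}
The case $P=1$ does not occur.
\end{prop}

Suppose $P=1$ throughout this section, so that $D_1\geq D^{1-\delta/4}$.
We first dispose of very small $\Delta$ by a variant of Jordan's argument.

\begin{lem}
\label{small}
We have $\Delta>D^{1/1000}$.
\end{lem}

\begin{proof}
Suppose not, and put $X_0=D^{1/100}$. Then $h_k\leq X_0^{1/10}$. By Lemma \ref{PNT}(2), there
are non-principal $\mfq,\mfq'\in\cS(X_0)$ of different norms with $\mfq\mfq'=\beta\cO_k$.
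We have $(\xi_\mfq\xi_{\mfq'})^{12}=\iota(\beta)^{12}$. So $D_1$ divides the integer
$$\prod\bigl((uu')^{12}-v^{12}\bigr),$$
where $u\in\{\pi_\mfq,\overline\pi_\mfq\}$, $u'\in\{\pi_{\mfq'},\overline\pi_{\mfq'}\}$ and
$v\in\{\beta,\overline\beta\}$. Its absolute value is at most $2^8X_0^{96}<D_1$, so one factor
vanishes. Comparing prime factors above $q$, we see that $u$ generates the extension of $\mfq$
or of $\overline\mfq$ to $k(u)$. Since $\mfq\neq\overline\mfq$, every automorphism fixing $u$
fixes $k$. Hence $k=\Q(u)$ and $\mfq$ is principal, a contradiction.
\end{proof}

Let $s$ be the least integer with $2^s\geq5/\delta$, and put $X=D^{\delta/(60s)}$.
Then $X^{12s}=D^{\delta/5}$ and $4X<\Delta$.

\begin{lem}
\label{thin}
The sum of $\log q$ over each of the following sets is $O(X^{9/10})$.
\begin{enumerate}[\upshape (1)]
\item The set of $\mfq\in\cS(X)$ with $a_\mfq=0$.
\item The set of $\mfq\in\cS(X)$ with $a_\mfq\ne0$ and $\Q(\pi_\mfq)=F$, where $F$ is any given
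field. The implied constant does not depend on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a_\mfq=0$, then $\xi_\mfq^2=-q$. So $\mfq$ lies in the kernel of the ray class character
$\lambda(\mfa)=\psi(\mfa)(\N\mfa)^{-6}$. By Lemma \ref{PNT}(2), it is enough to show that
$\lambda$ takes at least $X$ values.

As $D$ is not prime, we can choose $p\mid D$ with $k\ne\Q(\sqrt{-p})$. Since also
$k\neq\Q(\sqrt{-1})$, we have $k\not\subseteq\Q(\zeta_{p^3})$. By Lemma \ref{PNT}(2), there are
$\gg D^{1/20}/\log D$ primes $\mfq\in\cS(D^{1/20})$ such that $-q$ is a square in $\Q_p$.
They have $a_\mfq\ne0$ by (\ref{nonsplit}). For such $\mfq$, the element $\Tr\,\lambda(\mfq)$ is
the reduction of the fraction $(\pi_\mfq^{12}+\overline\pi_\mfq^{12})/q^6$, which is in lowest
terms and lies in $[-2,2]$. Since $4D^{12/20}<D_1$, the fractions attached to different $q$ are
different modulo $D_1$. This gives more than $X$ values.

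(2) We may assume that the set is not empty. Then $\Delta_F\leq4X$, so $F\ne k$. Put $K=kF$.
For each of the at most $2^\omega$ ring homomorphisms $j:\cO_F\to\F$, let $\cH_j$ be the group
of fractional ideals $\mathfrak A$ of $K$ prime to $D$ such that
$$\N_{K/F}\mathfrak A=\alpha\cO_F\quad\text{and}\quad
j(\alpha)^{12}=\psi(\N_{K/k}\mathfrak A)\quad\text{for some $\alpha$.}$$
It defines a subgroup of the ray class group of $K$ modulo $D$. For $y\in\cO_F$ prime to $D$, we
have $y\cO_K\in\cH_j$ if and only if $j(y/\overline y)^{12}=1$. By (\ref{nonsplit}), every
$p\mid D_1$ not dividing $\Delta_F$ is inert in $F$. So the index of $\cH_j$ is at least
$$\prod_{p\mid D_1,\ p\nmid\Delta_F}\frac{p+1}{12}\geq\frac{D_1}{12^\omega\cdot4X}\geq X.$$

Let $\mfq$ belong to our set. Then $q$ splits completely in $K$. The map
$\pi_\mfq\mapsto\xi_\mfq$ extends to some $j$, and the prime of $K$ above $\mfq$ and
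$\pi_\mfq\cO_F$ lies in $\cH_j$. By Lemma \ref{PNT}(2), the sum is
$\ll2^\omega X^{7/8}(\log D)^2\ll X^{9/10}$.
\end{proof}

To keep track of twelfth roots, we enlarge the class group. Let $\cG$ be the group of pairs
$(\mfa,\xi)$, with $\mfa$ a fractional ideal prime to $D$, $\xi\in\F^\times$ and
$\xi^{12}=\psi(\mfa)$, modulo the pairs $(\beta\cO_k,\iota(\beta))$. Write $[\mfa,\xi]$ for the
class of a pair. We have $\#\cG\leq12^\omega h_k$. Call $g=[\mfa,\xi]$ \textit{rich} if
\begin{enumerate}[\upshape (i)]
\item $g=[\mfq,\xi_\mfq]$ for at least $U/T$ primes $\mfq\in\cS(Y)$, and
\item the ideal class of $\mfa$ contains an integral ideal $\mfb$ with $\N\mfb\leq\sqrt\Delta$
and $\gcd(\N\mfb,D)\leq D^{1/4}$.
\end{enumerate}
Part (2) of the next lemma is a Weil bound for ideals which need not be prime.

\begin{lem}
\label{rich}
\begin{enumerate}[\upshape (1)]
\item The rich elements have density $\gtrsim1$ in $\cG$.
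\item Let $[\mfa,\xi]$ be rich, and let $\beta\in\cE_\mfa(YD^{-2\delta})$. Then there are
integers $t,c$ with $1\leq t\ll T$, $|c|\leq4\sqrt Y$ and
$$t\,\Tr(\iota(\beta)\xi)\equiv c\bmod D_1.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\#\cS(Y)\gg Y/\log D$ by Lemma \ref{PNT}. By (\ref{poor}), the elements failing (i)
account for a negligible part of these primes. By Lemma \ref{lattice}, each element accounts for
$O(U)$ of them. So $\gg\sqrt\Delta/\log D$ elements satisfy (i).

Every ideal class contains an integral ideal of norm $\leq\sqrt\Delta$. At most
$2^\omega\sqrt\Delta D^{-1/4}$ positive integers $\leq\sqrt\Delta$ have a common factor
$>D^{1/4}$ with $D$. So $\lesssim\sqrt\Delta D^{-1/4}$ elements fail (ii).
As $\#\cG\lesssim\sqrt\Delta$, the assertion follows.

(2) Each prime in (i) gives a vector $\beta_\mfq\in\cE_\mfa(Y)$ with $\beta_\mfq\mfa=\mfq$ and
$\iota(\beta_\mfq)\xi=\xi_\mfq$. Translate this set of vectors by $0,\beta,2\beta,\dots$.
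The first $\lfloor D^\delta\rfloor$ translates lie in $\cE_\mfa(4Y)$, which has $O(U)$ elements
by Lemma \ref{lattice}. Hence two of the first $O(T)$ translates meet. This gives
$t\beta=\beta_\mfq-\beta_{\mfq'}$ with $1\leq t\ll T$, and we take $c=a_\mfq-a_{\mfq'}$.
\end{proof}

The formula $\phi(\mfa)=[\mfa^{12},\psi(\mfa)]$ defines a homomorphism $\phi:Cl_k\to\cG$.
We use it to find a Hilbert cube of rich elements.

\begin{lem}
\label{cube}
There are $g\in\cG$ and $\mfq_1,\dots,\mfq_s\in\cS(X)$ such that
\begin{enumerate}[\upshape (1)]
\item $g\prod_{i\in I}\phi(\mfq_i)$ is rich for every $I\subseteq\{1,\dots,s\}$, and
\item the numbers $\gamma_i:=\pi_{\mfq_i}^{12}$ generate a field of degree $2^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\leq r<s$. Suppose that $\mfq_1,\dots,\mfq_r$ have been chosen so that
$\Q(\gamma_1,\dots,\gamma_r)$ has degree $2^r$, and so that the set $S$ of $g$ satisfying (1)
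for all $I\subseteq\{1,\dots,r\}$ has density $\mu\gtrsim1$. For $r=0$ this is
Lemma \ref{rich}(1).

Let $\mu(\mfq)$ be the density of $S\cap\phi(\mfq)^{-1}S$. In terms of the normalized Fourier
coefficients of the indicator function of $S$, we have
$\mu(\mfq)=\sum_\chi|\widehat{1_S}(\chi)|^2\chi(\phi(\mfq))$.
Each $\chi\circ\phi$ is a character of $Cl_k$. So Lemma \ref{PNT}(1) and Parseval's identity give
$$\sum_{\mfq\in\cS(X)}\mu(\mfq)\log q\geq\mu^2X-O(X^{7/8}(\log D)^2).$$
By Lemma \ref{thin}, the primes with $a_\mfq=0$ or $\pi_\mfq\in\Q(\gamma_1,\dots,\gamma_r)$
contribute $O(X^{9/10})$. Hence some other prime has $\mu(\mfq)\geq\mu^2/2$, and we take it as
$\mfq_{r+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P=1}]
Take $g=[\mfa,\xi]$ and $\mfq_i$ as in Lemma \ref{cube}, and put $n=2^s$. The ring
$\Z[\gamma_1,\dots,\gamma_s]$ has the $n$ products $\gamma_I=\prod_{i\in I}\gamma_i$ as a
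$\Z$-basis. It has a homomorphism $j$ to $\F$ with $j(\gamma_i)=\psi(\mfq_i)$.
Let $\mfb=\beta\mfa$ be as in (ii), and put $w=\iota(\beta)\xi$.

For each $I$, put $\mfa_I=\mfa\prod_{i\in I}\mfq_i^{12}$. Then $[\mfa_I,\xi j(\gamma_I)]$ is rich,
$\beta\in\mfa_I^{-1}$, and $Q_{\mfa_I}(\beta)\leq\sqrt\Delta X^{12s}\leq YD^{-2\delta}$.
Apply Lemma \ref{rich}(2) for each $I$, and let $t\lesssim1$ be the product of the $n$
multipliers. We obtain a $\Z$-linear map $\Lambda:\Z[\gamma_1,\dots,\gamma_s]\to\Z$ such that
$$\Lambda(y)\equiv t\,\Tr(wj(y))\bmod D_1\quad\text{for all $y$},\qquad
|\Lambda(\gamma_I)|\leq4t\sqrt Y\quad\text{for all $I$}.$$

Consider the $n\times n$ matrix $(\Lambda(\gamma_I\gamma_J))$. By the quadratic equations of the
$\gamma_i$, its entries are at most $(3X^{12})^s\cdot4t\sqrt Y\leq D^{1-3\delta/4}$ in absolute
value. Modulo each $p\mid D_1$, it represents a bilinear form which factors through $\F_{p^2}$,
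so its rank is at most $2$. Hence its determinant is divisible by $D_1^{n-2}$.
Since $n\delta\geq5$, we have
$$D_1^{n-2}\geq D^{(n-2)(1-\delta/4)}\geq D^{n(1-3\delta/4)+1/2}>n!\,D^{n(1-3\delta/4)}.$$
So the determinant vanishes. As $\Q(\gamma_1,\dots,\gamma_s)$ is a field, this forces $\Lambda=0$.

Now let $p\mid D_1$ be prime to $t\,\N\mfb$. The $p$-component $w_p$ of $w$ is not zero, and both
$w_p$ and $w_p\psi_p(\mfq_1)$ have trace zero. Hence $\psi_p(\mfq_1)\in\F_p$, and $p$ divides the
non-zero integer $(\gamma_1-\overline\gamma_1)^2$. Therefore
$D_1\leq t\cdot D^{1/4}\cdot4X^{12}$, which contradicts $D_1\geq D^{1-\delta/4}$.
\end{proof}

\section{The case where $P>1$}
\label{nonlinear}

\begin{prop}
\label{P>1}
The case $P>1$ does not occur.
\end{prop}

Suppose $P>1$ throughout this section. Let
\begin{itemize}
\item $l:=\lceil50/\delta\rceil$, \ $m:=12^{2l}+1$, \ $Z:=D^{\delta/(10m+20)}$,
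\item $\nu_p:=1$ if $b_p=6$, and $\nu_p:=2$ otherwise, for $p\mid P$.
\end{itemize}
Every $p\mid P$ is unramified in $k$, and it is inert if $\nu_p=2$.

Let $z=(z_1,\dots,z_m)$ be a vector of integers with $1\leq z_1<\dots<z_m\leq Z$. Define a linear
map $\partial$ from vectors of length $m$ to vectors of length $m-2$ by
$$(\partial r)_j=(z_2-z_j)r_1+(z_j-z_1)r_2+(z_1-z_2)r_j\qquad(3\leq j\leq m).$$
It kills $(1,\dots,1)$ and $z$. Modulo $p\mid P$, the $z_j$ are distinct and these two vectors
span its kernel.

Let $p\mid P$, and let $u,v\in\overline\F_p$ be distinct. A \textit{root vector} of $(u,v)$ is a
vector $r\in\overline\F_p^{\,m}$ with
$$r_j^{12}=(u+z_j)^{12-b_p}(v+z_j)^{b_p}\qquad(1\leq j\leq m).$$
If $\nu_p=1$, let $\Sigma_p$ be the variety of such triples $(u,v,r)$. If $\nu_p=2$, let
$\Sigma_p$ be the variety of $(u,v,r,r')$, where in addition $r'$ is a root vector of $(v,u)$.
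In both cases $\Sigma_p$ is finite over the surface $\{u\ne v\}$. For $\sigma\in\Sigma_p$, let
$W_\sigma\subseteq\overline\F_p^{\,m-2}$ be the span of the images of its $\nu_p$ root vectors
under $\partial$.

\begin{lem}
\label{indep}
Take at most $l$ points of $\Sigma_p$ whose unordered pairs $\{u,v\}$ are distinct. Then their
root vectors, together with $(1,\dots,1)$ and $z$, are linearly independent.
\end{lem}

\begin{proof}
Suppose that there is a non-trivial relation $c+c'z_j+\sum_ic_ir^{(i)}_j=0$ for all $j$. Let
$(u_i,v_i)$ be the ordered pair of $r^{(i)}$, and let $\rho_i$ be a twelfth root of
$(u_i+t)^{12-b_p}(v_i+t)^{b_p}$ over $\overline\F_p(t)$. These polynomials have distinct
non-trivial classes modulo twelfth powers. By Kummer theory, $1$ and the $\rho_i$ are linearly
independent over $\overline\F_p(t)$. So the product of $c+c't+\sum_ic_i\rho_i$ over all choices
of the roots $\rho_i$ is a non-zero polynomial in $t$. It has degree at most $12^{2l}<m$, but it
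vanishes at $z_1,\dots,z_m$. This is absurd.
\end{proof}

Call $\tau\in\cO_k/P\cO_k$ \textit{bad for $z$} if there is a non-zero $y\in\Z^{m-2}$ such that
\begin{enumerate}[\upshape (i)]
\item $\max_j|y_j|\leq PD^{-\delta/2}$, and
\item for each $p\mid P$, there is $\sigma_p\in\Sigma_p$ above
$(\iota_p(\tau),\iota_p(\overline\tau))$ such that $W_{\sigma_p}$ is defined over $\F_p$ and
contains $y\bmod p$.
\end{enumerate}

\begin{lem}
\label{fewbad}
For each $z$, the number of bad classes is $O(P^2D^{-\delta/4})$.
\end{lem}

\begin{proof}
Put $L=\lfloor D^{\delta/20}\rfloor$, $m'=m-2$ and $P^*=\prod_{p\mid P}p^{\nu_p}$. Then $2L<p$ for
$p\mid P$, and $P^*\leq D^2\leq L^l$. Choose $y$ and the $\sigma_p$ for each bad $\tau$. We count
the pairs $(\tau,n)$ such that $\tau$ is bad, $n\in\Z^{m'}\cap[-L,L]^{m'}$, and $n\bmod p$ is
orthogonal to $W_{\sigma_p}$ for all $p\mid P$.

Fix a bad $\tau$. The $\F_p$-points of the $W_{\sigma_p}$ form a subgroup
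$V\subseteq(\Z/P\Z)^{m'}$, of order $P^*$ by Lemma \ref{indep}. If $N(\tau)$ is the number of $n$
paired with $\tau$, then orthogonality gives
$$\sum_{v\in V}\Bigl|\sum_{n\in\{1,\dots,L\}^{m'}}e^{2\pi\sqrt{-1}\,n\cdot v/P}\Bigr|^2
\leq P^*L^{m'}N(\tau).$$
The vectors $ty$ with $0\leq t\leq D^{\delta/4}$ are distinct elements of $V$. By (i), each
contributes $\gg L^{2m'}$ to the left-hand side. Hence
\begin{equation}
\label{lower}
N(\tau)\gg D^{\delta/4}L^{m'}/P^*.
\end{equation}

Next fix $p\mid P$, and write $\nu=\nu_p$. For $n\in\overline\F_p^{\,m'}$, let $\Sigma_p(n)$ be the
variety of $\sigma$ with $n\perp W_\sigma$. Call $n$ \textit{special} if $\dim\Sigma_p(n)>2-\nu$.
Consider the variety of tuples $(n,\sigma_1,\dots,\sigma_l)$, where the $\sigma_i\in\Sigma_p(n)$
have distinct unordered pairs. By Lemma \ref{indep}, its dimension is at most $2l+m'-\nu l$.
Its fibre over a special $n$ has dimension at least $l(3-\nu)$. So the special vectors form a
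constructible set of dimension at most $m'-l$.

All these sets are fibres of families over $\Z[z_1,\dots,z_m]$ which depend only on $m$ and $b_p$.
By the theorems of Chevalley and B\'ezout, their closures have degree $O(1)$. It follows that only
$O(L^{m'-l})$ vectors in our box are special modulo $p$. It also follows that, for non-special $n$,
the image of $\Sigma_p(n)$ in the $(u,v)$-plane lies on a curve of degree $O(1)$ if $\nu=1$, and
has $O(1)$ points if $\nu=2$. Since $p$ is unramified in $k$, the map
$\tau\mapsto(\iota_p(\tau),\iota_p(\overline\tau))$ identifies $\cO_k\otimes\overline\F_p$ with
this plane. So a non-special $n$ allows $O(p^{2-\nu})$ classes $\tau$ modulo $p$.

The total number of pairs is therefore
$$\ll L^{m'}P^2/P^*+L^{m'-l}P^2\ll L^{m'}P^2/P^*.$$
Comparison with (\ref{lower}) proves the lemma.
\end{proof}

On the other hand, the point $x$ produces bad classes very often. Let $\cF$ be the set of positive
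definite integral binary quadratic forms $f$ with $f(1,0),f(0,1)\leq4Y$ whose discriminant is
$-\Delta n^2$ for some positive integer $n$ prime to $P$. Note that $n\leq8U$.
Let $\mfa$ run through a fixed set of representatives of $Cl_k$ prime to $D$.

\begin{lem}
\label{manybad}
For a suitable $z$, there are $\gtrsim YUZ^{-m-2}$ triples $(\mfa,\alpha,\beta)$ with
$\alpha,\beta\in\mfa^{-1}$ such that
\begin{enumerate}[\upshape (1)]
\item $Q_\mfa(\beta)$ is prime to $P$, and the form $Q_\mfa(X_1\alpha+X_2\beta)$ belongs to $\cF$,
\item $\alpha/\beta\bmod P$ is bad for $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $p_0\mid P$. Call $\gamma\in\mfa^{-1}$ \textit{admissible} if $\mfq=\gamma\mfa$ lies in
$\cS(Y)$ and $-q$ is a square modulo $p_0$. Then $p_0\nmid a_\mfq$ by (\ref{nonsplit}). By
Lemma \ref{PNT}(2), there are $\gg Y/\log D$ admissible vectors in all.
Define the \textit{colour} of $\gamma$ to consist of
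$$\xi_\mfq/\iota(\gamma)\in\F^\times,\qquad\text{and}\qquad
\xi_{\mfq,p}^{p-1}\quad\text{for each $p\mid P$ with $\nu_p=1$.}$$
The first is a twelfth root of $\psi(\mfa)$. The second equals $q/\xi_{\mfq,p}^2$, so it is a sixth
root of $(\N\mfa)^6/\psi_p(\mfa)$. Thus each $\mfa$ has at most $12^\omega$ colours. By (\ref{poor})
and Lemma \ref{lattice}, there are $\gg\sqrt\Delta/\log D$ ideals $\mfa$ having a set $S_\mfa$ of
at least $U/T$ admissible vectors of one colour.

For these $\mfa$, Lemma \ref{lattice} gives $\gtrsim Y/Z^2$ pairs $(\mfa,\beta)$ with
$0\ne\beta\in\cE_\mfa(Y/Z^2)$. Counting the ideals $\beta\mfa$ by their norms, we see that only
$\lesssim YZ^{-2}D^{-\delta/10}$ pairs have $\gcd(Q_\mfa(\beta),P)>1$. We discard them.

Fix a remaining pair, and compute determinants in a basis of $\mfa^{-1}$. For $p\mid P$, the
condition $p\mid\det(\gamma,\beta)$ defines a sublattice of index $p$. By Lemma \ref{lattice}, the
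set $S'$ of $\gamma\in S_\mfa$ with $\det(\gamma,\beta)$ prime to $P$ has at least $U/(2T)$
elements. The vectors $\gamma-t\beta$ with $\gamma\in S'$ and $1\leq t\leq Z$ lie in
$\cE_\mfa(4Y)$, which has $O(U)$ elements. As $Z/T$ is large, there are $\gg U/T$ vectors
$\alpha\in\cE_\mfa(4Y)$ such that $\alpha+t\beta\in S'$ for at least $m$ of these values of $t$.
There are at most $Z^m$ vectors $z$. So for some $z$ we get $\gtrsim YUZ^{-m-2}$ triples with
$\alpha+z_j\beta\in S'$ for all $j$. They satisfy (1).

It remains to check (2). Put $\tau=\alpha/\beta$, $\mfq_j=(\alpha+z_j\beta)\mfa$ and
$a=(a_{\mfq_j})_j\in\Z^m$. Since the colours agree, there is $c\in\F$ with
$a_{\mfq_j}\equiv\Tr(c\,\iota(\alpha+z_j\beta))\bmod D_1$ for all $j$. Hence
$y:=\partial a/D_1$ is an integer vector. By (\ref{sizes}),
$$\max_j|y_j|\leq6Z\sqrt Y/D_1\leq6ZPD^{-3\delta/4}\leq PD^{-\delta/2}.$$

Let $p\mid P$ and $(u,v)=(\iota_p(\tau),\iota_p(\overline\tau))$. We have $u\neq v$, because the
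form in (1) has discriminant prime to $p$. By Proposition \ref{types}(1), the vector
$(\xi_{\mfq_j,p})_j$ is a non-zero multiple of a root vector of $(u,v)$. Consider its conjugate
$(\xi_{\mfq_j,p}^p)_j$. If $\nu_p=2$, this is a multiple of a root vector of $(u^p,v^p)=(v,u)$.
If $\nu_p=1$, it is proportional to $(\xi_{\mfq_j,p})_j$, since the colours agree.
In both cases we obtain $\sigma_p\in\Sigma_p$ whose root vectors span a Frobenius-stable space
containing $a\bmod p$. So $W_{\sigma_p}$ is defined over $\F_p$ and contains $y\bmod p$.
Finally, $\partial$ is injective on that space by Lemma \ref{indep}, and $a\not\equiv0\bmod p_0$.
Hence $y\ne0$.
\end{proof}

The last ingredient is a version of Linnik's basic lemma. We use the following bound
\cite[Proposition 3.4]{ELMV}. Fix a non-degenerate integral ternary quadratic form. Let
$c_1X_1^2+c_2X_1X_2+c_3X_2^2$ be a non-degenerate integral binary form, and let $g^2$ be the largest
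square dividing $\gcd(c_1,c_2,c_3)$. Then the representations of the binary form by the ternary form
fall into $O_\eta(g\max_i|c_i|^\eta)$ orbits under the integral special orthogonal group, for every
$\eta>0$.

\begin{lem}
\label{Linnik}
There are $\lesssim(YU/P)^2$ pairs $(f,f')\in\cF^2$ which are proportional modulo every $p\mid P$.
\end{lem}

\begin{proof}
Let $-\Delta n^2,-\Delta n'^2$ be the discriminants of $f,f'$. If $f$ has content $t$, then $t$
divides $2n$ and the middle coefficient of $f$. These two numbers determine the product of the outer
coefficients. So $\cF$ has $\lesssim YU/t^2$ forms of content $t$. Each is proportional over $\Q$ to
at most $t$ forms of $\cF$ of content $\leq t$. Hence there are $\lesssim YU$ pairs which are
proportional over $\Q$. This is acceptable since $YU\geq P^2$.

Any other pair is a representation, by the ternary form $\mathrm{disc}$, of
$$\mathrm{disc}(X_1f+X_2f')=-\Delta n^2X_1^2+2cX_1X_2-\Delta n'^2X_2^2,$$
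where $c\in\Z$ and $|c|\ll Y^2$. This binary form is non-degenerate, because $\mathrm{disc}$ is
negative at $f$ and positive definite on the orthogonal complement of $f$.

Let $p\mid P$. Subtracting a multiple of $f$ from $f'$ makes it divisible by $p$, and does not change
the Gram determinant. So $p^2\mid c^2-(\Delta nn')^2$. As $p\nmid2\Delta nn'$, we get
$c\equiv\pm\Delta nn'\bmod p^2$. Thus there are $O(Y^2/P^2)$ values of $c$ for given $n,n'$. For each
of them we have $g\leq2\gcd(n,n')$, so the pairs fall into $\lesssim\gcd(n,n')$ orbits under
$\mathrm{SL}_2(\Z)$. Here we use that $\mathrm{SL}_2(\Z)$ has image of finite index in the integral
special orthogonal group of $\mathrm{disc}$.

An orbit contains $O(U/n)$ pairs in $\cF^2$. Indeed, we have to count the bases of $\Z^2$ inside
$\{f\leq4Y\}$. There are $O(U/n+1)=O(U/n)$ choices for the basis vector on which $f$ is larger, and
then $O(1)$ choices for the other. The number of pairs is therefore
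$$\lesssim\frac{Y^2}{P^2}\sum_{n,n'\leq8U}\frac Un\gcd(n,n')\lesssim\frac{Y^2U^2}{P^2}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P>1}]
Take the triples of Lemma \ref{manybad}. The form attached to a triple determines $\N(\beta\mfa)$,
and it determines $\alpha/\beta$ up to conjugation. So each form comes from $\lesssim1$ triples.
Two triples with the same $\alpha/\beta\bmod P$ give forms which are proportional modulo $P$.
By the Cauchy--Schwarz inequality and Lemmas \ref{fewbad} and \ref{Linnik},
$$(YUZ^{-m-2})^2\lesssim P^2D^{-\delta/4}\cdot(YU/P)^2.$$
Thus $D^{\delta/4}\lesssim Z^{2m+4}=D^{\delta/5}$, which is false for large $D$.
\end{proof}

Propositions \ref{P=1} and \ref{P>1} show that $D$ is effectively bounded in terms of $\delta$ unless
$D<\Delta^{1/(4-20\delta)}$. This completes the proof of Theorem \ref{main}.

\section{The case where $M^B$ has no elliptic points}
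\label{noell}

We turn to Theorem \ref{main2}. Until the proof of its part (2), the hypotheses are:
\begin{itemize}
\item neither $\Q(\sqrt{-1})$ nor $\Q(\sqrt{-3})$ splits $B$, and
\item $k$ is a number field of degree $n$, and $x\in M^B(k)$ is not CM.
\end{itemize}
Implied constants now depend only on $n$. Passing to the Galois closure multiplies $\log\Delta_k$ by
$O(1)$, so we may assume that $k/\Q$ is Galois.

Let $\rho:\G_k\to\mathrm{GL}_3(\Z_2)$ be the action of $R_2$ by conjugation on the elements of trace
zero in $\cO_2$. By (R3) and the hypothesis on $B$, it is unramified outside $2D$. So
$\widetilde\rho=\mathrm{Ind}_{\G_k}^{\G_\Q}(\rho\oplus1)$ is unramified outside $2D\Delta_k$.

\begin{lem}
\label{FS}
Let $C$ be a coset of $\G_k$ in $\G_\Q$. Let $\Phi:C\to\Q_2$ be a non-zero function given by a
polynomial of degree $O(1)$ in the entries of $\widetilde\rho$. Then $\Phi(g)\ne0$ for some Frobenius
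element $g\in C$ at a prime $q\nmid2D\Delta_k$ with $q\ll(\log D\Delta_k)^{17}$.
\end{lem}

\begin{proof}
The indicator function of $C$ is an entry of $\widetilde\rho$, so we may extend $\Phi$ by zero to
$\G_\Q$. The $\Z_2$-valued functions on $\G_\Q$ given by polynomials of at most the resulting degree
form a lattice $\Lambda$ of rank $O(1)$. The group $\G_\Q$ acts on it by right translation. After
scaling, $\Phi\in\Lambda\setminus2\Lambda$. Then $\Phi\bmod2$ is a non-zero function on the image of
$\G_\Q$ in $\mathrm{GL}(\Lambda/2\Lambda)$. Apply Lemma \ref{PNT}(3) to the corresponding field.
\end{proof}

Let $H\supseteq\G_k$ be the group of $\sigma\in\G_\Q$ for which there is an $\cO$-linear isogeny
$(A,i)^\sigma\to(A,i)$. Such an isogeny is unique up to $\Q^\times$. Using it in place of an
isomorphism, as one does for $\Q$-curves, we obtain homomorphisms
$$\overline R_\ell:H\longrightarrow B_\ell^\times/\Q_\ell^\times$$
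which extend the projectivizations of the $R_\ell$. Let $\sigma_1,\dots,\sigma_r$ represent $\G_\Q/H$.

\begin{lem}
\label{dense}
The image of $\G_k$ under $g\mapsto(\overline R_2(\sigma_i^{-1}g\sigma_i))_i$ is Zariski dense in
$\mathrm{PGL}_2^r$ over $\overline\Q_2$.
\end{lem}

\begin{proof}
The $i$-th component is the projective representation attached to the conjugate of $x$ by $\sigma_i$.
By Faltings' theorem \cite{F}, the underlying two-dimensional representation is absolutely irreducible
on all small open subgroups. So each component is dense. If the image were not dense, Goursat's lemma
would show that two components are conjugate. By (R1), the two linear representations would then be
isomorphic on an open subgroup. By \cite{F} again, the two surfaces would be $\cO$-linearly isogenous,
contrary to the choice of the $\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
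(1) For $p\mid D$, the valuation of the reduced norm of $\overline R_p$ defines a homomorphism
$v_p:H/\G_k\to\Z/2\Z$. There are at most $n$ homomorphisms $v:H/\G_k\to\Z/2\Z$. For each of them, let
$D_v$ be the product of the $p\mid D$ with $v_p=v$. We show that $D_v\ll(\log D\Delta_k)^{O(1)}$.
This gives $D\ll(\log D\Delta_k)^{O(1)}$, and hence the assertion.

[Case $v\ne0$]. Then $n$ is even. Choose a coset $C\subseteq H$ of $\G_k$ on which $v=1$. The function
$\Phi(g)=\mathrm{tr}\,\rho(g^n)-3$ is not zero on $C$, because $\overline R_2(C)$ is Zariski dense.
Take $g$ and $q$ as in Lemma \ref{FS}. By (R2), $R(g^n)$ has a reduced trace $a\in\Z$ away from $q$,
with $a^2\leq4q^n$. As $\Phi(g)=a^2/q^n-4$, we have $a^2\ne4q^n$.

Let $p\mid D_v$. Then $\overline R_p(g)$ is represented by a generator of $\mfP$. Its reduced
characteristic polynomial is Eisenstein, so its square lies in $\Q_p^\times(1+\mfP)$. Hence
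$\varrho_p(g^n)\in\F_p$, and $p\mid a^2-4q^n$. Therefore $D_v\leq4q^n$.

[Case $v=0$]. Let $p\mid D_v$. Now $\overline R_p$ takes values in $\cO_p^\times/\Z_p^\times$. So
$\eta_p=\varrho_p^{p-1}$ extends to a character of $H$, of order dividing $p+1$. By (R3), $\eta_p^{12n}$
is unramified outside $p$. Its composition with the transfer map is a character of $\G_\Q$ which is
unramified at all primes other than $p$. The order of this character divides $p+1$, hence also $p-1$,
and so it divides $2$. With $c=24n$, we obtain
\begin{equation}
\label{transfer}
\prod_{i=1}^r\eta_p(\sigma_i^{-1}g\sigma_i)^{c}=1\qquad(g\in\G_k).
\end{equation}

Define a non-zero polynomial $\Psi\in\Z[t_1,\dots,t_r]$ by
$$\Psi(\lambda_1+\lambda_1^{-1},\dots,\lambda_r+\lambda_r^{-1})
=\prod_{e\in\{\pm1\}^r}(\lambda_1^{ce_1}\cdots\lambda_r^{ce_r}-1).$$
For $g\in\G_k$, let $\Phi(g)$ be its value at $t_i=\mathrm{tr}\,\rho(\sigma_i^{-1}g\sigma_i)-1$.
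By Lemma \ref{dense}, $\Phi\neq0$. Take $g\in\G_k$ and $q$ as in Lemma \ref{FS}. Each
$\sigma_i^{-1}g\sigma_i$ is a Frobenius element at a prime of $k$ of norm $q$. So
$t_i=a_i^2/q-2\in[-2,2]$ with $a_i\in\Z$. Modulo $p$, the number $t_i$ is the sum of
$\eta_p(\sigma_i^{-1}g\sigma_i)$ and its inverse. By (\ref{transfer}), every $p\mid D_v$ divides the
non-zero integer $q^{\deg\Psi}\Phi(g)$. Therefore $D_v\ll q^{\deg\Psi}$.

(2) By (1), we may assume that $x$ has CM by an order in an imaginary quadratic field $F$. We have
$\Q(x)=k$, since $M^B(\Q)=\emptyset$. By Shimura's theorem (see \cite[\S5]{GR}), $F(x)=kF$ is the ring
class field of that order. So the order has class number at most two. There are finitely many such
orders, and they are known. Hence $\Delta_k$ is effectively bounded, and Theorem \ref{main} bounds $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} K.~Arai, \textit{Points on Shimura curves rational over imaginary quadratic fields in the
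non-split case}, arXiv:1411.1162.

\bibitem{A2} K.~Arai, \textit{Non-existence of points rational over number fields on Shimura curves},
arXiv:1409.3317.

\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh, \textit{The distribution
of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313;
arXiv:1109.0413.

\bibitem{F} G.~Faltings, \textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. 73 (1983), 349--366.

\bibitem{GR} J.~Gonz\'alez and V.~Rotger, \textit{Non-elliptic Shimura curves of genus one},
J. Math. Soc. Japan 58 (2006), 927--948.

\bibitem{J} B.~W.~Jordan, \textit{Points on Shimura curves rational over number fields},
J. Reine Angew. Math. 371 (1986), 92--114.

\bibitem{LO} J.~C.~Lagarias and A.~M.~Odlyzko, \textit{Effective versions of the Chebotarev density
theorem}, in: Algebraic Number Fields, Academic Press, 1977, 409--464.

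\bibitem{L} B.~Liu, \textit{Zero-free half-planes for Hecke $L$-functions over number fields and
Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Ma} B.~Mazur, \textit{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{Mo} F.~Momose, \textit{Isogenies of prime degree over number fields},
Compositio Math. 97 (1995), 329--348.

\bibitem{O} OpenAI, \textit{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\mathrm{Re}\,s>7/8$},
preprint, 2026, github.com/openai/math.

\bibitem{Ra} M.~Raynaud, \textit{Sch\'emas en groupes de type $(p,\dots,p)$},
Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{RdV} V.~Rotger and C.~de Vera-Piquero, \textit{Galois representations over fields of moduli
and rational points on Shimura curves}, Canad. J. Math. 66 (2014), 1167--1200.

\bibitem{Se} J.-P.~Serre, \textit{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev},
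Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Sh} G.~Shimura, \textit{On the real points of an arithmetic quotient of a bounded symmetric
domain}, Math. Ann. 215 (1975), 135--164.

\end{thebibliography}

\end{document}
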